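\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\TT}{\mathit{TT}}
\begin{document}
\title[Niven-de Bruijn type theorem for tournaments]{Niven-de Bruijn type theorem for oriented Hamiltonian paths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tournament, oriented Hamiltonian path, Szele's problem, Euler number}
\subjclass[2020]{Primary 05C20; Secondary 05C35, 05C45, 05A05}
\begin{abstract}
 Szele's problem asks how many directed Hamiltonian paths a tournament on $n$ vertices can have,
 and the same question can be asked for every other orientation of the path.
 In the transitive tournament, by a theorem of Niven and de Bruijn,
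 the most frequent orientations are the antidirected ones,
 and they occur $E_n$ times, where $E_n$ is the Euler number.
 We prove that for every $n\ge4$ no orientation occurs more than $E_n$ times in any tournament,
 and we determine when equality holds.
 We also solve the corresponding problem for Hamiltonian cycles of even length.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Oriented Hamiltonian paths}
A \emph{tournament} is an orientation of a finite complete graph.
We write $u\to v$, and say that $u$ \emph{dominates} $v$, if there is an arc from $u$ to $v$.
The \emph{transitive tournament} $\TT_n$ has vertices $1,\dots,n$, with $i\to j$ whenever $i<j$.
A tournament is isomorphic to some $\TT_n$ if and only if it has no cyclic triangle.

\begin{defn}
 Let $H$ be an oriented graph and $T$ a tournament, both on $n$ vertices.
 A \emph{copy} of $H$ in $T$ is a bijection $V(H)\to V(T)$ that takes arcs to arcs.
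 We denote the number of copies by $N(H,T)$ and put
 \[
  M(H)=\max_T N(H,T),
 \]
 where $T$ ranges over all tournaments on $n$ vertices.
\end{defn}

For $\e=(\e_1,\dots,\e_{n-1})\in\{\pm1\}^{n-1}$,
let $P_\e$ be the path on $1,\dots,n$ in which $i\to i+1$ if $\e_i=1$ and $i+1\to i$ if $\e_i=-1$.
For $\e\in\{\pm1\}^n$, define the cycle $C_\e$ in the same way, with indices modulo $n$.
Such a path or cycle is \emph{directed} if the signs are all equal,
\emph{antidirected} if they alternate, and \emph{mixed} otherwise.
Thus a mixed path or cycle has $\e_i\ne\e_{i+2}$ for some $i$.
The directed path on $n$ vertices is denoted by $D_n$.

The problem of finding $M(D_n)$ goes back to Szele~\cite{Szele},
who proved that $M(D_n)\ge n!/2^{n-1}$.
It was taken up in \cite{Alon,AAR,FK,Wormald},
and Divoux and Wang~\cite{DW} have recently found the asymptotic value of $M(D_n)$.
Yuster~\cite{Yuster} studied the problem of finding $M(H)$ for general $H$ and obtained lower bounds.
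For paths that are not directed, the existence of a copy was settled by Gr\"unbaum~\cite{Grunbaum}
in the antidirected case and by Havet and Thomass\'e~\cite{HT} in general,
and El Sahili and Ghazo Hanna~\cite{EG} proved that $N(P_\e,T)=N(P_{-\e},T)$.

The answer depends heavily on the orientation.
This is already visible on four vertices,
where the mixed paths are among the impartial digraphs of Zhao and Zhou~\cite{ZZ}:

\begin{prop}\label{prop:four}
 If $T$ is a tournament on four vertices with $c$ cyclic triangles, then
 \[
  N(P_\e,T)=3+\e_2(\e_1+\e_3)(c-1)
 \]
 for all $\e\in\{\pm1\}^3$.
\end{prop}

\begin{proof}
 We use the expansion into signs from \cite{ZZ}.
 Put $b(u,v)=1$ if $u\to v$ and $b(u,v)=-1$ if $v\to u$. Then
 \[
  8N(P_\e,T)=\sum_{(v_1,\dots,v_4)}\prod_{i=1}^{3}\bigl(1+\e_ib(v_i,v_{i+1})\bigr),
 \]
 where the sum is over all orderings of the vertices.
 Expand the product.
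 If a term contains a maximal run of consecutive factors $b(v_i,v_{i+1})$ of odd length,
 then reversing the vertices of that run changes the sign of the term, and so the term sums to zero.
 It follows that
 \[
  8N(P_\e,T)=24+(\e_1\e_2+\e_2\e_3)\sum_{(v_1,\dots,v_4)}b(v_1,v_2)b(v_2,v_3).
 \]
 The six orderings of a triangle contribute $6$ to the last sum if it is cyclic and $-2$ if it is not.
 Hence that sum equals $6c-2(4-c)=8(c-1)$.
\end{proof}

\subsection{Niven-de Bruijn theorem}
The \emph{Euler numbers} are defined by $\sum_{n\ge0}E_nx^n/n!=\sec x+\tan x$, so that
\[
 (E_0,E_1,\dots,E_8)=(1,1,1,2,5,16,61,272,1385).
\]
The copies of $P_\e$ in $\TT_n$ are the permutations with a prescribed pattern of ascents and descents.
For an antidirected path they are alternating permutations, of which there are $E_n$.
Niven~\cite{Niven} and de Bruijn~\cite{deBruijn} showed that every other pattern is rarer:

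\begin{thm}[\cite{Niven,deBruijn}]
 For all $\e\in\{\pm1\}^{n-1}$, we have $N(P_\e,\TT_n)\le E_n$,
 with equality if and only if $P_\e$ is antidirected.
\end{thm}

Oriented Hamiltonian paths of $\TT_n$, regarded as sets of arcs, have been compared in \cite{GE,Frequent}.
These results concern the transitive tournament alone, which need not be extremal for a given orientation:
for example, $N(D_n,\TT_n)=1$.
We are not aware of an earlier determination of $M(P_\e)$ for antidirected paths,
or of its maximum over $\e$.
The purpose of this paper is to determine both by means of the following theorem,
which our main theorem implies:

\begin{thm}\label{thm:NdB}
 If $n\ge4$, then
 \[
  N(P_\e,T)\le E_n
 \]
 for every $\e\in\{\pm1\}^{n-1}$ and every tournament $T$ on $n$ vertices.
\end{thm}

The assumption on $n$ cannot be dropped, since the cyclic triangle has three copies of $D_3$.

\subsection{Statement of the main theorem}
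A \emph{source} is a vertex of in-degree $0$, and a \emph{sink} is a vertex of out-degree $0$.
Let $\mathcal{H}$ be the class of all oriented graphs
in which every vertex is a source or is a sink of in-degree at most $2$.

\begin{ex}
 Antidirected paths and cycles belong to $\mathcal{H}$.
 So does the oriented graph obtained from an arbitrary graph
 by subdividing each edge once and directing all edges towards the new vertices.
\end{ex}

\begin{thm}[Main theorem]\label{thm:main}
 Let $T$ be a tournament on $n$ vertices.
 \begin{enumerate}
  \item If $H\in\mathcal{H}$ has $n$ vertices, then $N(H,T)\le N(H,\TT_n)$.
  \item If $n\ge5$ and $\e\in\{\pm1\}^{n-1}$, then $N(P_\e,T)\le E_n$.
  \item If $n\ge6$ is even and $\e\in\{\pm1\}^{n}$, then $N(C_\e,T)\le nE_{n-1}/2$.
 \end{enumerate}
 In \textup{(2)} and \textup{(3)}, equality holds if and only if
 the path or cycle is antidirected and $T$ is transitive.
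\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:main} implies Theorem~\ref{thm:NdB}]
 Only the case $n=4$ is not contained in (2).
 A tournament on four vertices has at most two cyclic triangles,
 and so Proposition~\ref{prop:four} gives $N(P_\e,T)\le5=E_4$.
\end{proof}

\begin{rem}
 Part (1) says that $M(H)$ is the number of linear extensions of the poset defined by $H$.
 We do not know whether the bound on the in-degrees is needed there,
 and we do not treat cycles of odd length.
\end{rem}

\section{Proof of the main theorem}
\subsection{Outline of the proof}
For a vertex $v$ of a tournament $T$,
let $T^v$ be the tournament obtained by directing every arc at $v$ away from $v$.
For $n\ge4$, let $S_n$ be the statement that $M(P_\e)\le E_n$ for all $\e\in\{\pm1\}^{n-1}$.
We divide the proof into four lemmas:

\begin{lem}\label{lem:source}
 Let $H\in\mathcal{H}$ and let $T$ be a tournament, both on $n$ vertices.
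 Then $N(H,T)\le N(H,T^v)$ for every vertex $v$ of $T$, and $M(H)=N(H,\TT_n)$.
\end{lem}

\begin{lem}\label{lem:anti}
 If $H$ is an antidirected path on $n\ge3$ vertices, then $M(H)=E_n$.
 If $H$ is an antidirected cycle on $n\ge4$ vertices, then $M(H)=nE_{n-1}/2$.
 In both cases, $N(H,T)=M(H)$ if and only if $T$ is transitive.
\end{lem}

\begin{lem}\label{lem:directed}
 Let $n\ge5$. Then $M(D_n)<E_n$.
 If $n$ is even, then the directed cycle $C$ on $n$ vertices satisfies $M(C)<nE_{n-1}/2$.
\end{lem}

\begin{lem}\label{lem:mixed}
 Let $n\ge5$, and suppose that $S_m$ is true whenever $4\le m<n$.
 Then $M(P_\e)<E_n$ for every mixed path $P_\e$ on $n$ vertices.
 If $n$ is even, then $M(C_\e)<nE_{n-1}/2$ for every mixed cycle $C_\e$ on $n$ vertices.
\end{lem}

Part (1) of the main theorem is contained in Lemma~\ref{lem:source}.
We have seen that $S_4$ follows from Proposition~\ref{prop:four}.
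If $n\ge5$ and $S_4,\dots,S_{n-1}$ are true,
then Lemmas \ref{lem:anti}, \ref{lem:directed}, and \ref{lem:mixed} together cover all orientations.
They give (2) and (3) for this $n$, including the cases of equality, and in particular they give $S_n$.
The main theorem therefore follows by induction.

\subsection{Proof of Lemma~\ref{lem:source}}
We construct an injection by a single exchange of two vertices.
When $T$ is transitive, the exchange is a sliding step of the kind used in
Sch\"utzenberger's promotion~\cite{Schutzenberger}.
The point is that it can be undone without transitivity.

\begin{proof}[Proof of Lemma~\ref{lem:source}]
 To each copy $\varphi$ of $H$ in $T$ we assign a copy $\psi$ of $H$ in $T^v$.
 Put $y=\varphi^{-1}(v)$.
 \begin{itemize}
  \item[(a)] If $y$ is a source, let $\psi=\varphi$.
  \item[(b)] Otherwise, $y$ is a sink with one or two in-neighbours.
  If it has one, call it $x$.
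  If it has two, name them $x$ and $x'$ so that $\varphi(x')\to\varphi(x)$ in $T$.
  Set $\psi(x)=v$ and $\psi(y)=\varphi(x)$, and let $\psi$ agree with $\varphi$ elsewhere.
 \end{itemize}
 In case (a), it is clear that $\psi$ is a copy of $H$ in $T^v$.
 In case (b), the vertex $x$ is a source,
 and the arcs at $x$ are preserved because $v$ dominates all other vertices of $T^v$.
 The arc $x'\to y$, if present, is preserved by the choice of $x$.
 The remaining arcs of $H$ have the same images as under $\varphi$, and these images avoid $v$.
 Thus $\psi$ is again a copy of $H$ in $T^v$.

 We show that $\psi$ determines $\varphi$.
 Let $W$ be the image under $\psi$ of the set of out-neighbours of $\psi^{-1}(v)$.
 In case (a), $v$ dominates every element of $W$ in $T$.
 In case (b), the element $\psi(y)=\varphi(x)$ of $W$ dominates $\varphi(y)=v$ in $T$.
 Hence $\psi$ tells us which case has occurred.
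 In case (b), moreover, every out-neighbour $y'\ne y$ of $x$ satisfies
 \[
  \psi(y)=\varphi(x)\to\varphi(y')=\psi(y')
 \]
 in $T$.
 Therefore $\psi(y)$ is the element of $W$ that dominates all the others,
 and there can be only one such element.
 This identifies $y$, and we recover $\varphi$ by exchanging the values of $\psi$ at $x=\psi^{-1}(v)$ and $y$.
 We have thus proved that $N(H,T)\le N(H,T^v)$.

 If we apply the operation $T\mapsto T^v$ to all vertices in turn,
 then each vertex ends up dominating those treated before it.
 The resulting tournament is transitive, and so $N(H,T)\le N(H,\TT_n)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anti}}
The class $\mathcal{H}$ is closed under the deletion of vertices.
For $H\in\mathcal{H}$, Lemma~\ref{lem:source} therefore gives
\begin{equation}\label{eq:chain}
 \begin{split}
  N(H,T)\le N(H,T^v)&=\sum_xN(H-x,T-v)\\
  &\le\sum_xN(H-x,\TT_{n-1})=N(H,\TT_n),
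 \end{split}
\end{equation}
where $x$ runs over the sources of $H$ and the second inequality holds term by term.
Consequently, if $N(H,T)=M(H)$, then $N(H-x,T-v)=M(H-x)$
for every source $x$ of $H$ and every vertex $v$ of $T$.

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
 Let $H$ be an antidirected path.
 Then $M(H)=N(H,\TT_n)=E_n$ by Lemma~\ref{lem:source}.
 We show by induction on $n$ that $N(H,T)=E_n$ forces $T$ to be transitive.
 This holds for $n=3$, as the cyclic triangle has no copy of $H$.
 Let $n\ge4$.
 Reversing all arcs of both $H$ and $T$ if necessary,
 we may assume that an end vertex $x$ of $H$ is a source.
 Then $H-x$ is an antidirected path,
 and so $T-v$ is transitive for every $v$ by the observation above and the inductive hypothesis.
 Since $n\ge4$, it follows that $T$ has no cyclic triangle.

 Now let $H$ be an antidirected cycle.
 It has $n/2$ sources, and deleting any one of them leaves an antidirected path on $n-1$ vertices.
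 Hence \eqref{eq:chain} gives $M(H)=N(H,\TT_n)=nE_{n-1}/2$.
 If $N(H,T)=M(H)$, then every $T-v$ is transitive by the case of paths, and so $T$ is transitive.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:directed}}
The following normalization will be used both here and in the next subsection.

\begin{defn}
 For an integer $n\ge0$ and an oriented graph $H$ on $n$ vertices, put
 \[
  \rho_n=\Bigl(\frac{\pi}{2}\Bigr)^n\frac{E_n}{n!},\qquad
  w(H)=\Bigl(\frac{\pi}{2}\Bigr)^n\frac{M(H)}{n!}.
 \]
\end{defn}

\begin{prop}\label{prop:Euler}
 We have $\rho_n<1.292$ for all $n\ne1$.
 Moreover, the following hold for an oriented graph $H$ on $n$ vertices:
 \begin{enumerate}
  \item if $n\ge5$ and $w(H)\le1.272$, then $M(H)<E_n$;
  \item if $n\ge2$ is even and $w(H)\le1$, then $M(H)<nE_{n-1}/2$.
 \end{enumerate}
\end{prop}

\begin{proof}
 A classical formula for the Euler numbers (see \cite{Elkies}) reads
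 \[
  \rho_n=\frac{4}{\pi}\sum_{j=0}^{\infty}\frac{(-1)^{j(n+1)}}{(2j+1)^{n+1}}.
 \]
 For odd $n$, it shows that $\rho_n$ exceeds $4/\pi$ and decreases with $n$,
 and we have $\rho_3=\pi^3/24<1.292$.
 For even $n$, it shows that
 \[
  \frac{4}{\pi}(1-3^{-n-1})<\rho_n<\frac{4}{\pi}.
 \]
 This proves the first assertion.
 It also shows that $\rho_n>(4/\pi)(1-3^{-7})>1.272$ for $n\ge5$, which gives (1).
 The conclusion of (2) is equivalent to $w(H)<\pi\rho_{n-1}/4$,
 and the right-hand side exceeds $1$ because $n-1$ is odd.
\end{proof}

We shall also need the known solutions of Szele's problem for small $n$:

\begin{prop}[\cite{Szele}; see also \cite{Moon}]\label{prop:Szele}
 We have $M(D_4)=5$, $M(D_5)=15$, $M(D_6)=45$, and $M(D_7)=189$.
\end{prop}

Longer paths are estimated by cutting them into short blocks, a method that also goes back to Szele.

\begin{proof}[Proof of Lemma~\ref{lem:directed}]
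 A tournament on eight vertices with out-degrees $d_1,\dots,d_8$ has
 \[
  \binom{8}{3}-\sum_{i=1}^{8}\binom{d_i}{2}\le56-4\binom{3}{2}-4\binom{4}{2}=20
 \]
 cyclic triangles.
 By averaging, at most $5/14$ of the triangles in a tournament $T$ on $n\ge8$ vertices are cyclic.
 A set of four vertices with $c$ cyclic triangles carries $1+2c$ copies of $D_4$
 by Proposition~\ref{prop:four},
 and the average of this number over all such sets in $T$ is at most $1+2\cdot4\cdot5/14=27/7$.
 Classifying the copies of $D_n$ by the set of their first four vertices, we obtain
 \[
  M(D_n)\le\frac{27}{7}\binom{n}{4}M(D_{n-4}).
 \]
 Hence
 \begin{equation}\label{eq:step}
  w(D_n)\le\frac{9}{56}\Bigl(\frac{\pi}{2}\Bigr)^4w(D_{n-4})\le w(D_{n-4})
 \end{equation}
 for $n\ge8$.
 Proposition~\ref{prop:Szele} gives
 \[
  w(D_4)<1.269,\quad w(D_5)<1.196,\quad w(D_6)<0.939,\quad w(D_7)<0.885.
 \]
 Thus $w(D_n)<1.269$ for all $n\ge4$,
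 and the assertion on paths follows from Proposition~\ref{prop:Euler}.

 Let $n\ge6$ be even and let $C$ be the directed cycle on $n$ vertices, so that $w(C)\le w(D_n)$.
 Cutting $D_{12}$ in the middle gives $M(D_{12})\le\binom{12}{6}M(D_6)^2$,
 that is, $w(D_{12})\le w(D_6)^2$.
 Therefore $w(D_6)$ and $w(D_{12})$ are both less than $1$,
 and \eqref{eq:step} shows that $w(C)<1$ for $n\ne8$.
 Proposition~\ref{prop:Euler} then gives the required bound.

 If $n=8$, choose a vertex of $T$ of out-degree at most $3$.
 A directed Hamiltonian cycle is determined by its arc leaving that vertex
 and by a directed path through the six vertices not on this arc.
 Each such cycle gives eight copies of $C$, and so
 \[
  M(C)\le8\cdot3\cdot45=1080<1088=4E_7.\qedhere
 \]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:mixed}}
A mixed path contains four consecutive vertices that form a mixed path,
and by Proposition~\ref{prop:four} this subpath has exactly three copies in every tournament.
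We shall cut the path on both sides of it.
This loses too much when a single vertex is cut off,
and for that case we need a bound on five vertices.

\begin{lem}\label{lem:five}
 If $P_\e$ is a mixed path on five vertices, then $M(P_\e)\le12$.
\end{lem}

\begin{proof}
 Let $T$ be a tournament on five vertices,
 with $c_3$ cyclic triangles and $c_5$ directed Hamiltonian cycles (counted as sets of arcs).
 With $b$ as in the proof of Proposition~\ref{prop:four}, put
 \[
  s=\sum_{(v_1,\dots,v_5)}b(v_1,v_2)b(v_2,v_3),\qquad
  t=\sum_{(v_1,\dots,v_5)}\prod_{i=1}^{4}b(v_i,v_{i+1}).
 \]
 Expanding as in that proof and discarding the terms that change sign under a reversal, we find
 \begin{align*}
  16N(P_\e,T)&=120+(\e_1\e_2+\e_2\e_3+\e_3\e_4)s+\e_1\e_2\e_3\e_4t,\\
  32\cdot5c_5&=\sum_{(v_1,\dots,v_5)}\prod_{i=1}^{5}\bigl(1+b(v_i,v_{i+1})\bigr)=120+5s+5t,
 \end{align*}
 where $v_6=v_1$; the product of all five signs cancels under reversal of the whole ordering.
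 We also have $s=2\bigl(6c_3-2(10-c_3)\bigr)=16c_3-40$. Hence
 \[
  s+t=32c_5-24,\qquad s-t=32(c_3-c_5)-56.
 \]
 Since $P_\e$ is mixed, the coefficient of $s$ in $16N(P_\e,T)$ is $\pm1$.
 It therefore suffices to prove that $\lvert s\pm t\rvert\le72$, which follows from
 \begin{equation}\label{eq:cycles}
  0\le c_5\le3,\qquad0\le c_3-c_5\le4.
 \end{equation}

 To prove \eqref{eq:cycles}, recall that $c_3=10-\sum_i\binom{d_i}{2}$,
 where the $d_i$ are the out-degrees.
 If they are all equal to $2$, then $T$ is the tournament on $\mathbb{Z}/5\mathbb{Z}$
 with arcs $i\to i+1$ and $i\to i+2$, for which $(c_3,c_5)=(5,2)$.
 Otherwise $c_3\le4$, and some vertex has out-degree at most $1$.
 Every directed Hamiltonian cycle then uses the only arc leaving that vertex,
 followed by a directed path through the other three vertices, and so $c_5\le3$.
 Finally, if $c_5>0$, then $1\le d_i\le3$ for all $i$.
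 In that case $\sum_i\binom{d_i}{2}\le\frac{3}{2}\sum_i(d_i-1)<8$, whence $c_3\ge3\ge c_5$.
\end{proof}

The bound $E_3$ fails for the directed path on three vertices,
but it holds on average inside any larger tournament that will concern us:

\begin{lem}\label{lem:block}
 Let $Q$ be an oriented path on $k$ vertices, and suppose that $k\le3$ or that $S_k$ is true.
 Let $T$ be a tournament on $m\ge k+4$ vertices.
 Then a uniformly random injection $V(Q)\to V(T)$ takes arcs to arcs with probability at most $E_k/k!$.
\end{lem}

\begin{proof}
 Unless $Q$ is directed and $k=3$, we have $M(Q)\le E_k$,
 and it suffices to condition on the image of the injection.
 In the remaining case, the number of good injections is
 the sum over the vertices of $T$ of the in-degree times the out-degree,
 which is at most $m(m-1)^2/4$.
 The probability is then at most
 \[
  \frac{m-1}{4(m-2)}\le\frac{1}{3}=\frac{E_3}{3!}.\qedhere
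 \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixed}]
 Suppose that $P_\e$ is divided into a left block of $k$ vertices,
 a middle block $R$ of at least four vertices, and a right block of $l$ vertices, where $k,l\ge0$.
 Choose a bijection $V(P_\e)\to V(T)$ uniformly at random,
 and reveal it first on the left block, then on the right block, and finally on $R$.
 At least four vertices of $T$ remain unused after each of the first two stages,
 so Lemma~\ref{lem:block} applies to both.
 Ignoring the arcs between blocks, we see that the bijection is a copy with probability at most
 \[
  \frac{E_k}{k!}\cdot\frac{E_l}{l!}\cdot\frac{M(R)}{(n-k-l)!}.
 \]
 In other words,
 \begin{equation}\label{eq:cut}
  w(P_\e)\le\rho_k\rho_l\,w(R).
 \end{equation}

 Choose $i$ with $\e_i\ne\e_{i+2}$.
 The vertices $i,\dots,i+3$ form a mixed path,
 with $k=i-1$ vertices to its left and $l=n-i-3$ vertices to its right.
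 We distinguish three cases.

 If neither $k$ nor $l$ equals $1$, take these four vertices as $R$.
 Then $M(R)=3$ by Proposition~\ref{prop:four}, and so $w(R)=(\pi/2)^4/8<0.7611$.
 Thus \eqref{eq:cut} gives
 \[
  w(P_\e)<0.7611\cdot1.292^2<1.272,
 \]
 and $M(P_\e)<E_n$ by Proposition~\ref{prop:Euler}.

 If exactly one of $k$ and $l$ equals $1$, add the single vertex on that side to the middle block.
 Then $R$ is a mixed path on five vertices,
 and Lemma~\ref{lem:five} gives $w(R)\le(\pi/2)^5/10<0.957$.
 Since $\rho_0=1$, we obtain
 \[
  w(P_\e)<0.957\cdot1.292<1.272,
 \]
 and again $M(P_\e)<E_n$.

 If $k=l=1$, then $n=6$ and $\e_2\ne\e_4$.
 We may assume that $\e_1=\e_3=\e_5$, since otherwise the first case applies with $i=1$ or $i=3$.
 Let $R_1$ and $R_2$ be the paths formed by the first four and the last four vertices.
 Their sign sequences differ only in the middle sign,
 and so Proposition~\ref{prop:four} shows that $N(R_1,T')+N(R_2,T')=6$
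 for every tournament $T'$ on four vertices.
 A copy of $R_1$ or $R_2$ on four vertices of $T$ extends to at most one copy of $P_\e$,
 because the order of the other two vertices is forced.
 Hence $2N(P_\e,T)\le6\binom{6}{4}$, and $M(P_\e)\le45<E_6$.

 Finally, let $n$ be even and let $C_\e$ be a mixed cycle.
 Four consecutive vertices form a mixed path, and the others form a path $Q$ on $n-4$ vertices.
 As $n-4\ne3$, we have $M(Q)\le E_{n-4}$, and so $M(C_\e)\le3\binom{n}{4}E_{n-4}$.
 It follows that
 \[
  w(C_\e)<0.7611\,\rho_{n-4}<0.7611\cdot1.292<1,
 \]
 and Proposition~\ref{prop:Euler} gives $M(C_\e)<nE_{n-1}/2$.
\end{proof}

\end{document}
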